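\documentclass{llncs}
\usepackage{amsmath,amssymb,times}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\el}{\mathit{el}}
\newcommand{\Der}{\mathit{Der}}
\newcommand{\Mov}{\mathit{Mov}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\TOWER}{\textsc{Tower}}
\renewcommand{\theta}{\vartheta}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{cor}[theorem]{Corollary}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{propn}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\upshape}
\spnewtheorem{rem}[theorem]{Remark}{\bfseries}{\upshape}
\spnewtheorem{expl}[theorem]{Example}{\bfseries}{\upshape}
\spnewtheorem{conv}[theorem]{Convention}{\bfseries}{\upshape}

\begin{document}

\title{Deciding Behavioural Equivalence For Pushdown Coalgebras of Every Type}
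\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We study behavioural equivalence of pushdown systems, presented as
  first-order grammars, whose branching type is an arbitrary set
  functor $T$. We show that i) it is decidable whenever $T$ is
  computable on finite sets, with no assumption on weak pullbacks or
  on monotone predicate liftings, ii) it is in \ACK\ whenever these
  finite computations take elementary time, and iii) for such $T$, and
  in the presence of state labels, it is \ACK-complete unless the maps
  $T(Y\times Z)\to TY\times TZ$ are injective for finite non-empty
  sets, in which case it is in \TOWER. This extends S\'enizergues'
  theorem to all coalgebraic system types, including those, such as
  integer-weighted systems and neighbourhood frames, whose equivalence
  is not captured by any notion of $\Lambda$-bisimulation.
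\end{abstract}

\section{Introduction}

Every set functor $T$ comes with a notion of behavioural equivalence,
but not every one comes with a good method for establishing it. The
usual method is to exhibit a bisimulation. Aczel--Mendler
bisimulations~\cite{AM89} are adequate when $T$ preserves weak
pullbacks, and the $\Lambda$-bisimulations of Gor\'in and
Schr\"oder~\cite{GS13} are adequate when $T$ has a separating set
$\Lambda$ of monotone predicate liftings. Beyond this class, such
methods are known to fail: neither the neighbourhood functor~\cite{MV15}
nor the functor of integer-weighted systems~\cite{GHNSW25} has a normal
lax extension, and so neither has such a set $\Lambda$.

For finite systems little is lost, since partition refinement works for
all functors~\cite{JW23}. For infinite systems, it is unclear whether
equivalence has finite proofs at all. The standard test case is that of
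pushdown systems, where S\'enizergues proved that ordinary bisimilarity
is decidable~\cite{Sen01,Sen05}. His proof and its successors use the
shape of the bisimulation condition, in which successors of one state
are matched with successors of the other. General functors do not
behave in this way. A state with transitions of weights $1$ and $-1$ to
$u$ and $v$ is equivalent to a deadlock iff $u$ and $v$ are equivalent
\emph{to each other}. So a comparison of two configurations may discard
one stack and duplicate the other, and whether a transition is visible
at all depends on the very equivalence to be decided.

Here, we show that decidability holds nevertheless. Our results are as
follows.
\begin{itemize}
\item Behavioural equivalence of $T$-pushdown systems is decidable for
  \emph{every} set functor $T$, given a finite table that says when two
  rules have equal right-hand sides (Theorem~\ref{thm:main}). This
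  covers weights in arbitrary computable commutative monoids and
  neighbourhood frames.
\item The algorithm runs in Ackermannian time, and in primitive
  recursive time when the arity of the grammar is fixed.
\item $\Lambda$-bisimilarity of pushdown systems is decidable for every
  computable monotone signature $\Lambda$, separating or not
  (Corollary~\ref{cor:lambda}).
\item For labelled systems there is a dichotomy over all effective
  functors: the problem is in \TOWER\ if couplings are determined by
  their marginals, and \ACK-complete otherwise
  (Theorem~\ref{thm:dichotomy}).
\end{itemize}

\paragraph{Related Work:} For labelled transition systems,
Jan\v{c}ar~\cite{Jan21} recast S\'enizergues' theorem in terms of
first-order grammars. The problem is \ACK-hard~\cite{Jan14,ZYLX20}, and
Jan\v{c}ar and Schmitz~\cite{JS19} proved the matching upper bound. For
deterministic systems, a \TOWER\ bound is due to
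Stirling~\cite{Sti02}, see also~\cite{Jan14}. Forejt et
al.~\cite{FJKW18} decide probabilistic bisimilarity of pushdown
automata by translating them into ordinary ones.
Example~\ref{ex:pcp} shows what stands in the way of such a translation
for general $T$. Milius and Moss~\cite{MM06} give a semantics to
recursive program schemes over general functors; we know of no
decidability result at that level of generality.

Our proof follows the plan of~\cite{Jan21,JS19}. From there we take
Lemmas~\ref{lem:dev}, \ref{lem:elim} and~\ref{lem:chain}, the ideas of
balancing and of stairs, and the self-correcting search used in the
algorithm. We reprove all of this in our setting. The new ingredients
are the treatment of cancellation (Lemma~\ref{lem:match} and
Proposition~\ref{prop:step}), the control of steps that duplicate a
stack (Lemma~\ref{lem:run}), and the colouring argument in
Lemma~\ref{lem:bounds}, which keeps the complexity Ackermannian. In the
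dichotomy, Lemma~\ref{lem:cube} and its use adapt Stirling's extension
theorem~\cite{Sti02}, and the lower bound uses the encoding of counters
from~\cite{Jan14} and a form of Defender's forcing~\cite{JSr08}.

\section{Preliminaries}\label{sec:prelim}

We fix a functor $T:\Set\to\Set$. A \emph{$T$-coalgebra} is a map
$\xi:X\to TX$, and two states are \emph{behaviourally equivalent} if
coalgebra morphisms into a common coalgebra identify them. An
equivalence relation on a non-empty set $S$ \emph{equalizes}
$a,b\in TS$ if $Tq(a)=Tq(b)$ for its quotient map $q$. Every coarser
equivalence then equalizes $a$ and $b$ too. Since set functors preserve
injections with non-empty domain, a map $g$ on $S$ satisfies
$Tg(a)=Tg(b)$ iff its kernel equalizes $a$ and $b$.

\emph{Terms} are built from variables $x_1,x_2,\dots$ and finitely many
\emph{nonterminals} with arities. A term may be infinite but must have
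finitely many distinct subterms; their number is its \emph{size}. A
finite term has a \emph{height}, which is $0$ for variables.
Substitutions act on the right. The term $u=A(u_1,\dots,u_r)$ has
\emph{root} $A$ and \emph{children} $u_j$, and $\sigma_u$ denotes the
substitution $x_j\mapsto u_j$, so that $u=A(\bar x)\sigma_u$. An
\emph{$n$-top over} a set $Q$ of terms is obtained from a finite term of
height at most $n$ by substituting elements of $Q$ for all its
variables. We fix a closed term $\bot$ of size $1$, such as the
solution of $\bot=A(\bot,\dots,\bot)$.

\begin{defn}
  A \emph{$T$-grammar} $\G$ assigns to each nonterminal $A$ of arity
  $r$ a finite non-empty set $R_A$ of finite terms over
  $x_1,\dots,x_r$ and a \emph{rule} $\delta_A\in TR_A$. A term $u$ with
  root $A$ has the \emph{successors} $U\sigma_u$ for $U\in R_A$, and we
  put
  \begin{equation*}
    \xi(u)=T(U\mapsto U\sigma_u)(\delta_A).
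  \end{equation*}
  This makes the closed terms into a $T$-coalgebra. The \emph{table} of
  $\G$ records, for all $A$ and $B$, which equivalences on $R_A+R_B$
  equalize $\delta_A$ and $\delta_B$.
\end{defn}

\noindent We write $m$ for the maximal arity and assume $m\ge2$, adding
an unused nonterminal if necessary. Let $|\G|$ be the sum of $m$, the
number of nonterminals, and the sizes of all terms in the sets $R_A$.
We write $\Der_k(u)$ for the set of terms reached from $u$ by passing to
a successor at most $k$ times. Each such passage adds at most $|\G|$ to
the size.

The table is a finite object, and it is all we need to know about $T$.
It is computable if the action of $T$ on maps between finite sets is
computable and equality in $Tn$ is decidable. We call $T$
\emph{effective} if tables are computable in elementary time.

\begin{expl}
  For $TX=\mathcal P_\omega(\Sigma\times X)$ we obtain the first-order
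  grammars of~\cite{Jan21}. Other effective functors are those of
  rational probability distributions, of finitely supported integer or
  rational weights, and of monotone or arbitrary neighbourhood systems,
  as well as finite products and composites of these.

  A pushdown automaton of type $T$ assigns to each control state $p$
  and stack symbol $X$ an element of $TR$, for a finite set $R$ of pairs
  of a state and a stack word. It becomes a $T$-grammar by the standard
  encoding, in which the configuration $pX\alpha$ is the term with root
  $[pX]$ whose children encode the configurations $q\alpha$, one for
  each state $q$. The encoding also accommodates deterministic popping
  $\varepsilon$-steps~\cite{Jan21}.
\end{expl}

\begin{expl}\label{ex:pcp}
  Let $TX$ consist of the formal integer combinations of elements of
  $X$. Under the rules $a(x)\to x$, $b(x)\to 2x$ and $\$\to3\$$, two
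  words ending in $\$$ are equivalent only if they are equal. Given an
  instance $(g_i,h_i)_i$ of Post's correspondence problem over
  $\{a,b\}$, add
  \begin{equation*}\textstyle
    D(x,y)\to x-y,\qquad
    S(x,y)\to\sum_i\big(S(g_ix,h_iy)+D(g_ix,h_iy)\big).
  \end{equation*}
  In the quotient by behavioural equivalence, $S(\$,\$)$ can reach a
  state without transitions iff the instance has a solution. Since
  reachability of deadlocks is decidable in pushdown graphs, one cannot
  compute a pushdown graph bisimilar to the transition graph of this
  quotient.
\end{expl}

\begin{defn}
  Let $\sim_0$ relate all terms. Put $s\sim_{k+1}t$ if $s$ and $t$ are
  the same variable, or if neither is a variable and $\sim_k$ equalizes
  $\xi(s)$ and $\xi(t)$. The \emph{level} of the pair $(s,t)$ is
  $\el(s,t)=\sup\{k\mid s\sim_kt\}$. We call $s$ and $t$
  \emph{equivalent} if their level is $\infty$, and we extend $\sim_k$
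  pointwise to substitutions.
\end{defn}

\noindent Let $E,F$ be non-variable terms, with $S$ the finite set of
successors of $E$ and of $F$. Then $\xi(E),\xi(F)$ come from elements
$a,b\in TS$, and for every $\sigma$,
\begin{equation}\label{eq:onestep}
  E\sigma\sim_{k+1}F\sigma\iff
  \{(U,V)\in S^2\mid U\sigma\sim_kV\sigma\}\text{ equalizes $a$ and $b$}.
\end{equation}
In particular, $\sim_k$ is computable from the table in elementary time.

\begin{lem}\label{lem:basic}
  \begin{enumerate}
  \item The $\sim_k$ are equivalence relations and decrease with $k$.
    Hence $\el(s,s')>\el(s,t)$ implies $\el(s',t)=\el(s,t)$.
  \item If $E\sim_kF$, then $E\sigma\sim_kF\sigma$.
  \item If $\sigma\sim_k\sigma'$, then $E\sigma\sim_kE\sigma'$, and
    $E\sigma\sim_{k+1}E\sigma'$ unless $E$ is a variable.
  \item If $1\le\el(s,t)=d<\infty$, then two terms among the successors
    of $s$ and $t$ form a pair of level $d-1$.
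  \item Closed terms are equivalent iff they are behaviourally
    equivalent.
  \end{enumerate}
\end{lem}
\begin{proof}
  Items 1 and 2 follow from (\ref{eq:onestep}) by induction on $k$. For
  item 3, the first claim for $k$ says that $U\mapsto U\sigma$ and
  $U\mapsto U\sigma'$ agree modulo $\sim_k$. This gives the second
  claim for $k$, which gives the first for $k+1$. For item 4, if
  $\sim_{d-1}$ and $\sim_d$ agreed on the successors, then
  (\ref{eq:onestep}) would yield $s\sim_{d+1}t$.

  On closed terms, $\sim_k$ is the kernel of the projection to stage
  $k$ of the terminal sequence, so it contains behavioural equivalence.
  Conversely, the $\sim_k$ stabilize on every finite set of successors.
  So if $s,t$ are equivalent, then $\bigcap_k{\sim_k}$ equalizes
  $\xi(s)$ and $\xi(t)$, and the quotient by this relation is a
  coalgebra.\qed
\end{proof}
\noindent Note that the two terms in item 4 may both be successors
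of~$s$.

\section{Equations between arguments}

An \emph{equation} is a pair $(x,H)$ of a variable $x$ and a term
$H\ne x$. It \emph{holds at level $d$} under $\sigma$ if
$x\sigma\sim_dH\sigma$, and it \emph{lies in} a set of terms if both $x$
and $H$ do. A substitution can raise the level of a pair only by
satisfying an equation:

\begin{lem}\label{lem:dev}
  Let $\el(E,F)\le k<d$ and $E\sigma\sim_dF\sigma$. Then some equation
  in $\Der_k(E)\cup\Der_k(F)$ holds at level $d-k$ under $\sigma$.
\end{lem}
\begin{proof}
  Induction on $k$. If $E$ or $F$ is a variable, take the pair itself.
  Otherwise, by (\ref{eq:onestep}), the relation
  $U\sigma\sim_{d-1}V\sigma$ on successors equalizes $a$ and $b$, while
  $\sim_k$ does not. So there are successors $U,V$ with
  $U\sigma\sim_{d-1}V\sigma$ and $\el(U,V)\le k-1$, and the inductive
  hypothesis applies to them.\qed
\end{proof}

\noindent Given an equation $(x,H)$, let $H^*$ be the unique term with
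$H^*=H[x\mapsto H^*]$. It does not contain $x$, and its size is at most
that of $H$. We call $\mu=[x\mapsto H^*]$ the \emph{eliminator} of the
equation.

\begin{lem}\label{lem:elim}
  If an equation with eliminator $\mu$ holds at level $d$ under
  $\sigma$, then $\mu\sigma\sim_d\sigma$.
\end{lem}
\begin{proof}
  This is clear if $H$ is a variable. Otherwise, if
  $\mu\sigma\sim_j\sigma$ with $j<d$, then
  $x\mu\sigma=H\mu\sigma\sim_{j+1}H\sigma\sim_dx\sigma$ by
  Lemma~\ref{lem:basic}, and so $\mu\sigma\sim_{j+1}\sigma$.\qed
\end{proof}

\noindent The next lemma replaces the forth condition of bisimulations.
It says that, in the absence of equations, a term does not depend on
those arguments that are unmatched on the other side.

\begin{lem}\label{lem:match}
  Let $E\sigma\sim_dt$ and $k<d$, and suppose that no equation in
  $\Der_k(E)$ holds at level $d-k$ under $\sigma$. Let $\pi$ be a
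  substitution that fixes every variable $x$ such that
  $x\sigma\sim_{d-k}t'$ for some $t'\in\Der_k(t)$. Then
  $E\sim_{k+1}E\pi$.
\end{lem}
\begin{proof}
  Induction on $k$. If $E$ is a variable, then $\pi$ fixes it. Otherwise
  $t$ is not a variable either, and the case $k=0$ follows from
  Lemma~\ref{lem:basic}(3). Let $k>0$, and write $q_j$ for the quotient
  map of $\sim_j$.

  If $U,V$ are successors of $E$ with $U\sigma\sim_{d-1}V\sigma$, then
  $U\sim_kV$, since otherwise Lemma~\ref{lem:dev} would provide an
  excluded equation. Then also $U\pi\sim_kV\pi$. We can therefore
  define maps $f,f'$ from $\sim_{d-1}$-classes to $\sim_k$-classes by
  \begin{equation*}
    f(q_{d-1}(U\sigma))=q_k(U),\qquad f'(q_{d-1}(U\sigma))=q_k(U\pi)
  \end{equation*}
  for successors $U$ of $E$, giving both maps the same fixed value on
  all other classes. They agree on the class of each successor $t'$ of
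  $t$: if $U\sigma\sim_{d-1}t'$, then $U\sim_kU\pi$ by the inductive
  hypothesis. Since $Tq_{d-1}(\xi(E\sigma))=Tq_{d-1}(\xi(t))$, we obtain
  \begin{equation*}
    Tq_k(\xi(E))=T(fq_{d-1})(\xi(t))=T(f'q_{d-1})(\xi(t))=Tq_k(\xi(E\pi)),
  \end{equation*}
  as required.\qed
\end{proof}

\section{Runs and staircases}\label{sec:runs}

Our aim is to bound the finite levels, by following a pair of terms
through pairs of ever lower level. This section contains the
combinatorial part of the argument. We fix a grammar and numbers
$c,K\ge1$ and $e$, where $c$ bounds the heights of the terms in the sets
$R_A$, and we put $W=K+1$.

\begin{defn}
  Let the root of $u$ have arity $r$. A \emph{move} from $u$ is given by
  a \emph{template}, a term $U$ over $x_1,\dots,x_r$ of height at most
  $c$, and leads to $U\sigma_u$. It \emph{uses} the children $x\sigma_u$
  for which $x$ occurs in $U$. A \emph{path} is a sequence of
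  consecutive moves, and $\Mov_k(u)$ is the set of terms reached from
  $u$ by at most $k$ moves.
\end{defn}

\noindent Children and successors are reached in one move. A path from
$D\sigma$ can be \emph{replayed} from $D$ with the same templates, until
a variable is met. The terms on the original path are then the
$\sigma$-instances of those in the replay, and for finite $D$ each move
adds at most $c$ to the height. A path from $A(\bar x)\sigma$
\emph{sinks} if its replay from $A(\bar x)$ meets a variable, so that the
path visits a child of its first term. A path is \emph{descending} if
each of its subpaths with $W$ moves sinks.

\begin{lem}\label{lem:desc}
  Every term on a descending path is reached by at most $W$ moves from a
  subterm of the first term. If the first term is finite of height $n$,
  then the path has fewer than $W(n+1)$ moves.
\end{lem}
\begin{proof}
  The path reaches a child of its first term within $W$ moves, a child
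  of that child within $W$ further moves, and so on, until fewer than
  $W$ moves remain.\qed
\end{proof}

\begin{defn}
  A \emph{step} from a pair $(s,t)$ of level $d$ leads to a pair $(u,v)$
  with $d-K\le\el(u,v)<d$, in one of two ways.
  \begin{itemize}
  \item In a \emph{split}, $u$ and $v$ are both obtained by moves from
    $s$, or both by moves from $t$.
  \item In a \emph{parallel step}, $u$ is obtained by a move from $s$
    and $v$ by a move from $t$. Moreover, every child of $s$ used by the
    move is $\sim_{d-K}$-related to a term in $\Mov_K(t)$, and
    symmetrically.
  \end{itemize}
  The grammar \emph{has steps up to $e$} if there is a step from every
  pair of level $d$ with $K<d\le e$.
\end{defn}

\noindent For the rest of the section we assume this property, and fix
one step for each such pair. We will steer towards pairs in which both
terms are close to a single term.

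\begin{defn}
  A \emph{checkpoint} with non-variable \emph{pivot} $p$ is a pair of
  level at most $e$ that, up to the order of its terms, has the form
  $(D\tau,x_{m+1}\tau)$. Here $D$ is a term over $x_1,\dots,x_m$ of
  height at most $cW$, and $\tau$ maps $x_1,\dots,x_{m+1}$ into
  $\Mov_W(p)$.
\end{defn}

\begin{lem}\label{lem:balance}
  A split from $s$ results in a checkpoint with pivot $s$. If $W$
  parallel steps lead from $(s,t)$ to $(s',t')$, and the path from $s$
  to $s'$ does not sink, then there is a checkpoint with pivot $t$ that
  has the same level as $(s',t')$.
\end{lem}
\begin{proof}
  The first claim is immediate. For the second, let $d=\el(s,t)$. By
  replaying, $s'=D\sigma_s$, where $D$ has height at most $cW$ and
  contains only variables of the first template. For these variables
  choose $x\tau\in\Mov_K(t)$ with $x\tau\sim_{d-K}x\sigma_s$. Then
  $D\tau\sim_{d-K}s'$, while $\el(s',t')\le d-W<d-K$. So $(D\tau,t')$
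  has the same level as $(s',t')$.\qed
\end{proof}

\noindent It matters which terms we allow to become pivots. Start at a
checkpoint $(D\tau,x_{m+1}\tau)$ with pivot $p$ and apply steps. Every
term that appears is joined to one of the two initial terms by a path,
which we replay from $D$ or $x_{m+1}$, respectively. The term is
\emph{real} if the replay meets a variable. It is \emph{inner} if the
whole path can be replayed; it then has the form $D'\tau$, and we call
$D'$ its \emph{top}. A term whose top is a variable is both real and
inner. Moves from real terms lead to real terms that are not inner, and
moves from non-real terms lead to inner terms. A real term that appears
after $j$ steps lies in $\Mov_{W+j}(p)$.

\begin{defn}
  The \emph{run} from a checkpoint applies steps until one of the
  following holds:
  \begin{enumerate}
  \item[(a)] the level is at most $K$;
  \item[(b)] the last step was a split from a real term;
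  \item[(c)] the last $W$ steps were parallel, one side was real at
    their start, and the path of the other side during these steps does
    not sink.
  \end{enumerate}
  Unless (a) holds, Lemma~\ref{lem:balance} provides the \emph{next
    checkpoint}, whose pivot is a real term of the run. A pair of the
  run is \emph{inner} if both its terms are.
\end{defn}

\begin{lem}\label{lem:run}
  Consider the run from a checkpoint with pivot $p$.
  \begin{enumerate}
  \item The tops in its $j$-th inner pair have height at most
    $c(W+2)j$.
  \item Suppose it has at most $L$ inner pairs. Put
    $J=L(W(c(W+2)L+1)+1)$ and $C=c(3W+J+1)$. Then all its terms are
    $C$-tops over subterms of $p$. The next pivot has the form
    $G\sigma_V$, where $V$ is a non-variable subterm of $p$ and $G$ is a
    non-variable term of height at most $C$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Take an inner pair whose tops have height at most $n$. Consider the
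  longest, possibly empty, stretch of parallel steps that begins there
  and in which each step starts from a pair with exactly one real term.
  The real side produces no inner terms during the stretch. The path of
  the other side can be replayed from its top, and it is descending
  except possibly for its last move, since (c) did not stop the run
  earlier. By Lemma~\ref{lem:desc}, the stretch has at most $W(n+1)$
  steps and produces tops of height at most $n+c(W+1)$.

  At the end of the stretch there are four possibilities. The run may
  have stopped. Both terms may be real, and then no further inner pair
  occurs. The next step may be a split from a real term, which stops the
  run. Or the next step consists of moves from non-real terms, and then
  it yields an inner pair with tops of height at most $n+c(W+2)$. This
  proves item 1.

  For item 2, the same analysis shows that within $J$ steps the run
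  stops or reaches a pair of real terms. From then on, all steps except
  possibly the last are parallel, and up to the last step both paths are
  descending. So every real term of the run is obtained from $p$ by at
  most $W+J$ moves, a passage to a subterm, and at most $W+1$ further
  moves.

  Say that $u$ is \emph{$n$-above} $p$ if $u$ is a subterm of $p$, or
  $u=G\sigma_V$ for a non-variable subterm $V$ of $p$ and a term $G$ of
  height at most $n$. Subterms of such a term are again $n$-above $p$,
  and a move leads to a term $(n+c)$-above $p$. Hence all real terms of
  the run are $C$-above $p$. In particular the next pivot has the stated
  form; if it is a subterm of $p$, take it as $V$ and let
  $G=A(\bar x)$. Finally, the non-real terms are $c(W+J)$-tops over
  $\Mov_W(p)$, and hence $C$-tops over subterms of $p$.\qed
\end{proof}

\noindent From now on, suppose that all runs have at most $L$ inner
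pairs, and let $C$ be as in the lemma. Pivots then evolve like the
contents of a single stack. The next definition describes how this stack
can grow. We write $P(V)$ for the union of the sets $\Mov_W(v)$ over the
children $v$ of $V$.

\begin{defn}
  A \emph{staircase} is a sequence of non-variable terms
  $V_1,V_2,\dots$, together with pairs $(s_j,t_j)$ of strictly
  decreasing levels at most $e$, such that
  \begin{enumerate}
  \item $V_{j+1}=G_j\sigma_{V_j}$ for a non-variable term $G_j$ of
    height at most $C$, and
  \item $s_j$ and $t_j$ are $2C$-tops over the children of $V_j$ and a
    set $Q_j\subseteq P(V_j)$ with at most $m+1$ elements.
  \end{enumerate}
\end{defn}

\begin{lem}\label{lem:persist}
  Let $i\le j$ be positions in a staircase. The children of $V_j$ are
  $C(j-i)$-tops over the children of $V_i$. Every $u\in P(V_j)$ either
  lies in all of $P(V_i),\dots,P(V_j)$, or is a $2C(j-i)$-top over the
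  children of $V_i$.
\end{lem}
\begin{proof}
  The children of $V_{l+1}$ are the terms $G'\sigma_{V_l}$ with $G'$ a
  child of $G_l$, which gives the first claim. Suppose that
  $u\in P(V_{l+1})\setminus P(V_l)$ with $i\le l<j$. Replay the path
  that leads to $u$ from the relevant $G'$. The replay meets no
  variable, as $u\notin P(V_l)$. So $u$ is a $(C+cW)$-top over the
  children of $V_l$, and the first claim applies.\qed
\end{proof}

\begin{propn}\label{prop:level}
  Suppose that all staircases have length at most $N$, and that two
  terms of size at most $z$ have level $e+1$. Then $e$ is bounded by an
  elementary function of $c$, $K$, $L$, $N$, $z$, $m$ and the number of
  nonterminals.
\end{propn}
\begin{proof}
  Let $p_0$ be a term of size at most $2z+1$ that has the two terms as
  children. By Lemma~\ref{lem:basic}(4), there is a checkpoint of level
  $e$ with pivot $p_0$. Perform runs from one checkpoint to the next
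  until the level is at most $K$.

  We claim that each pivot $p$ has the form $G_r\sigma_{V_r}$, where
  $G_r$ is a non-variable term of height at most $C$, and
  $V_1,\dots,V_r$ is a staircase whose pairs are checkpoints seen so
  far and whose first term is a subterm of $p_0$. Observe first that a
  checkpoint with pivot $G\sigma_V$, where $G$ has height at most $C$,
  satisfies condition 2 for $V$. Indeed, by replaying from $G$, each of
  the $m+1$ values of $\tau$ either lies in $P(V)$ or is a $(C+cW)$-top
  over the children of $V$, and $C+2cW\le2C$.

  For $p_0$ take $V_1=p_0$. Given the claim for $p$, write the next
  pivot as $G\sigma_V$ according to Lemma~\ref{lem:run}. By induction on
  $r$, the subterm $V$ of $G_r\sigma_{V_r}$ either is a subterm of
  $V_1$, or equals $G'\sigma_{V_i}$ for some $i\le r$ and some
  non-variable subterm $G'$ of $G_i$. The new staircase is $V$ in the
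  first case and $V_1,\dots,V_i,V$ in the second, with the new
  checkpoint attached to $V$. This proves the claim.

  As $r\le N$, all pivots are $CN$-tops over subterms of $p_0$, and all
  terms in all runs are $C(N+1)$-tops over these subterms. There are
  elementarily many such terms. Each step lowers the level by at least
  $1$ and at most $K$. So no pair is the source of two steps, and the
  bound follows.\qed
\end{proof}

\section{Decidability for all}

It remains to provide steps and the bounds $L$ and $N$. We obtain all
three from a hypothesis on the levels of small pairs of terms, which the
algorithm will then establish by search. Fix a $T$-grammar $\G$, and put
$\ell=4m+5$.

\begin{defn}
  A \emph{ladder} is a sequence
  $|\G|\le k_0\le z_1\le k_1\le\dots\le z_\ell\le k_\ell$ with
  $z_i=\Phi(k_{i-1})$, for the function $\Phi$ specified below. A pair
  of $\G$-terms \emph{violates rung $i$} if both terms have size at most
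  $z_i$ and its level is finite and greater than $k_i$. The ladder is
  \emph{clear up to $e$} if no violating pair has level at most $e$.
\end{defn}

\begin{conv}
  We call a quantity \emph{$i$-bounded} if it is bounded by an
  elementary function of $k_i$ that does not depend on $T$, $\G$ or
  $\Phi$. Only finitely many such functions occur below, and we let
  $\Phi$ be an increasing elementary function that exceeds twice each of
  them. Thus $i$-bounded quantities are less than $\Phi(k_i)/2$. Up to
  Proposition~\ref{prop:gap}, we fix a ladder that is clear up to $e$.
\end{conv}

\noindent We first enlarge the grammar so that an equation between the
arguments of a term can be eliminated without leaving the stack
discipline. A \emph{head} is a non-variable $\G$-term $h$ that contains
exactly $r$ variables, all among $x_1,\dots,x_m$, and has size at most
$z_{m+1-r}$. So heads with fewer variables may be larger. The terms
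$A(\bar x)$ are heads, and so are the non-variable subterms of heads.

The grammar $\G^*$ extends $\G$ by a nonterminal $[h]$ of arity $r$ for
each such head. We write $\hat h$ for $[h]$ applied to the variables of
$h$, and put $\hat x=x$. For $h=A(h_1,\dots,h_n)$, we define the rule of
$[h]$ so that $\hat h$ has the same successors and the same value under
$\xi$ as $A(\hat h_1,\dots,\hat h_n)$. By Lemma~\ref{lem:basic}(3) and
induction on the level, $\hat h$ is equivalent to $h$. Hence every
$\G^*$-term of height $n$ is equivalent to a $\G$-term, with no new
variables, of size elementary in $n$ and $k_{m+1}$. Levels of pairs of
$\G$-terms are the same in both grammars.

We apply Section~\ref{sec:runs} to $\G^*$, with $K=k_{m+1}$ and
$c=|\G|K+1$. These numbers and the number of nonterminals of $\G^*$ are
$(m+1)$-bounded.

\begin{propn}\label{prop:step}
  The grammar $\G^*$ has steps up to $e$.
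\end{propn}
\begin{proof}
  Let $K<\el(s,t)=d\le e$, and suppose that there is no split from this
  pair. There are a head $h$ and a substitution $\sigma$, sending the
  variables of $h$ to children of $s$, such that $h\sigma\sim_{d+1}s$:
  the root of $s$ provides one. Choose them so that the number $r$ of
  variables of $h$ is minimal. Put $i=m+1-r$ and $k=k_i$, so that
  $k\le K<d$.

  We claim that no equation $(x,H)$ in $\Der_k(h)$ holds at level $d-k$
  under $\sigma$. Suppose that one does, so that $r\ge1$.
  \begin{itemize}
  \item If it holds at level $d$, let $\mu$ be its eliminator. Then
    $h\mu\sigma\sim_{d+1}h\sigma$ by Lemmas~\ref{lem:elim}
    and~\ref{lem:basic}(3). The term $h\mu$ has fewer variables than
    $h$, and size at most $2z_i+|\G|k_i\le z_{i+1}$. So it is a head,
    contradicting minimality.
  \item Otherwise $d-K\le\el(x\sigma,H\sigma)<d$. The term $H$ is a
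    $|\G|k$-top over subterms of $h$. Replacing each of these subterms
    $g$ by $\hat g$ yields an equivalent term $H'$ of height at most
    $c$. Then $(x\sigma,H'\sigma)$ is a split from $s$, which we have
    excluded.
  \end{itemize}

  Call a variable $x$ of $h$ \emph{matched} if $x\sigma\sim_{d-k}t'$ for
  some $t'\in\Der_k(t)$, and let $\pi$ replace the unmatched variables
  of $h$ by the $\G$-term $\bot$. Lemma~\ref{lem:match} gives
  $h\sim_{k+1}h\pi$. Both terms have size at most $z_i$, and the ladder
  is clear up to $e$, so in fact $h\sim_{d+1}h\pi$. Since $h\pi$ is a
  head, minimality implies that all variables of $h$ are matched.

  Choose $g$ and $\rho$ for $t$ in the same way. The pair
  $(\hat h\sigma,\hat g\rho)$ has level $d$, so two terms among its
  successors have level $d-1$. The successors of $\hat h\sigma$ are
  obtained from $s$ by moves that use only children $x\sigma$ with $x$
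  matched, and similarly for $\hat g\rho$ and $t$. As there is no split,
  the two terms come from different sides and form a parallel step.\qed
\end{proof}

\noindent Both remaining bounds rest on the fact that $n$ variables can
be eliminated only $n$ times.

\begin{lem}\label{lem:chain}
  Let $1\le i\le\ell-n$. There are no substitution $\sigma$ in $\G^*$,
  numbers $e\ge e_0>\dots>e_{n+1}\ge0$, and $\G$-terms $E_r,F_r$ over
  $x_1,\dots,x_n$ of size at most $z_{i+r}/2$, such that for
  $r=0,\dots,n$,
  \begin{equation*}
    \el(E_r\sigma,F_r\sigma)=e_r\quad\text{and}\quad e_r-e_{r+1}>k_{i+r}.
  \end{equation*}
\end{lem}
\begin{proof}
  Suppose there are. We construct products $\pi_r$ of $r$ eliminators
  with three properties: $\pi_r\sigma\sim_{e_r+1}\sigma$; the terms
  $x_1\pi_r,\dots,x_n\pi_r$ together contain at most $n-r$ variables;
  and the images of the eliminated variables together have at most
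  $z_{i+r}/2$ subterms. Let $\pi_0$ be the identity.

  Given $\pi_r$, the $\G$-terms $E_r\pi_r$ and $F_r\pi_r$ have size at
  most $z_{i+r}$, and their $\sigma$-instances have level $e_r$. Their
  own level is therefore at most $e$, and hence at most $k_{i+r}$. By
  Lemma~\ref{lem:dev}, some equation $(x,H)$ in the remaining variables
  holds at level $e_r-k_{i+r}>e_{r+1}$ under $\sigma$, where $H$ has
  size at most $z_{i+r}+|\G|k_{i+r}$. For $r=n$ this is a contradiction,
  as no variables remain. For $r<n$, let $\pi_{r+1}=\pi_r\mu$, with
  $\mu$ the eliminator. The first property follows from
  Lemma~\ref{lem:elim}, and the second is clear. The number of subterms
  grows by at most the size of $H$, so it is $(i+r)$-bounded.\qed
\end{proof}

\begin{lem}\label{lem:bounds}
  The number of inner pairs in a run is at most a $(2m+3)$-bounded
  number $L$. For this $L$, the length of staircases is $\ell$-bounded.
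\end{lem}
\begin{proof}
  \emph{Runs.} Put $j_0=1$ and $j_{r+1}=j_r+k_{m+2+r}+1$, so that $j_r$
  is $(m+1+r)$-bounded. By Lemma~\ref{lem:run}(1), the tops of the
  $j_r$-th inner pair are equivalent to $\G$-terms over
  $x_1,\dots,x_{m+1}$ of $(m+1+r)$-bounded size. All tops in a run are
  instantiated by the same $\tau$. If there were $j_{m+2}$ inner pairs,
  those numbered $j_0,\dots,j_{m+2}$ would contradict
  Lemma~\ref{lem:chain} with $n=m+1$ and $i=m+2$. So we can take
  $L=j_{m+2}$, and then $C$ is $(2m+3)$-bounded too.

  \emph{Staircases.} The sets $P(V)$ have at most $M$ elements, for an
  $(m+1)$-bounded $M$. This is too many to use as variables, so we look
  for positions that need the same few elements. Given a staircase,
  successively choose injections $\iota_j:P(V_j)\to\{1,\dots,M\}$ such
  that $\iota_{j+1}$ agrees with $\iota_j$ on $P(V_j)\cap P(V_{j+1})$.
  The \emph{colour} of position $j$ is the set $\iota_j[Q_j]$.

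  Let $j\le j'$ have the same colour. If $u\in Q_{j'}$ lies in all of
  $P(V_j),\dots,P(V_{j'})$, then
  $\iota_j(u)=\iota_{j'}(u)\in\iota_j[Q_j]$, and so $u\in Q_j$. By
  Lemma~\ref{lem:persist}, it follows that
  \begin{equation}\label{eq:colour}
    s_{j'},t_{j'}\text{ are $2C(j'-j+1)$-tops over $Q_j$ and the
      children of $V_j$.}
  \end{equation}
  These are at most $n=2m+1$ terms. Put $i=2m+4$, so that $i+n=\ell$.
  Put $b_0=0$, and for $r=1,\dots,n+1$ put
  \begin{equation*}
    a_r=2k_{i+r-1},\qquad b_r=2^{M+1}(n+2)a_r.
  \end{equation*}
  Then $b_r$ is $(i+r-1)$-bounded, and $b=b_1\cdots b_{n+1}$ is
  $\ell$-bounded.

  Suppose that the staircase has length at least $2b$. Call $j\le b$
  \emph{$r$-bad} if no position in $(j+a_r,j+b_r]$ has the colour of
  $j$. Within a block of $b_r$ consecutive positions, two $r$-bad
  positions of the same colour differ by at most $a_r$. So the block
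  contains at most $2^M(a_r+1)\le b_r/(n+2)$ positions that are $r$-bad.
  As there are only $n+1$ values of $r$, some $j_0\le b$ is not $r$-bad
  for any $r$. Choose $j_r\in(j_0+a_r,j_0+b_r]$ with the colour of
  $j_0$.

  For $r\le n$ we have $b_r\le k_{i+r}$, and hence
  $j_{r+1}-j_r>k_{i+r}$. By (\ref{eq:colour}), the pair at position
  $j_r$ is equivalent to $(E_r\sigma,F_r\sigma)$, where $\sigma$ lists
  $Q_{j_0}$ and the children of $V_{j_0}$, and $E_r,F_r$ are $\G$-terms
  over $x_1,\dots,x_n$ of $(i+r-1)$-bounded size. This contradicts
  Lemma~\ref{lem:chain}.\qed
\end{proof}

\begin{propn}\label{prop:gap}
  If a ladder is clear up to $e$ and some violating pair has level
  $e+1$, then $e<\Phi(k_\ell)$.
\end{propn}
\begin{proof}
  The terms of the pair have size at most $k_\ell$. By
  Proposition~\ref{prop:step} and Lemma~\ref{lem:bounds},
  Proposition~\ref{prop:level} applies to $\G^*$ with $\ell$-bounded
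  parameters. So $e$ is $\ell$-bounded.\qed
\end{proof}

\noindent In other words, if a ladder is violated at all, then it is
violated at a level that we can search. We measure complexity in the
fast-growing hierarchy, where $F_{j+1}(n)=F_j^{n+1}(n)$,
and refer to~\cite{Sch16} for the classes \TOWER\ and \ACK.

\begin{thm}\label{thm:main}
  There is a single algorithm that, for every set functor $T$, decides
  equivalence of two terms of a $T$-grammar, given the sets $R_A$ and
  the table. It takes time $F_{O(m)}(n)$ on inputs of size $n$. Hence
  behavioural equivalence of $T$-grammars is decidable whenever tables
  are computable. If $T$ is effective, it is in \ACK, and primitive
  recursive for each fixed arity.
\end{thm}
\begin{proof}
  Given terms $s,t$, let $k_0$ be the sum of $|\G|$ and their sizes, and
  start with $k_i=z_i$ for all $i\ge1$. Search for a violating pair of
  level at most $\Phi(k_\ell)$; up to renaming of variables there are
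  finitely many candidates. If a pair violating rung $i$ is found, set
  $k_i$ to its level, reset $k_j=z_j=\Phi(k_{j-1})$ for $j>i$, and
  repeat. If none is found, declare $s,t$ equivalent iff
  $s\sim_{k_1+1}t$.

  \emph{Correctness.} Suppose that the final ladder has a violating
  pair, and let $e+1$ be the least level of one. Then the ladder is
  clear up to $e$, and $e\ge\Phi(k_\ell)$ because the search failed.
  This contradicts Proposition~\ref{prop:gap}. In particular $(s,t)$
  does not violate rung $1$, so the answer is correct.

  \emph{Termination and complexity.} Let $\Psi(k)$ be an increasing
  elementary bound for both $\Phi(k)$ and the number of pairs of terms
  of size at most $\Phi(k)$, up to renaming, when $|\G|\le k$. While
  $k_0,\dots,k_{i-1}$ stay fixed, each increase of $k_i$ removes a
  violation of rung $i$ for good. So there are at most $\Psi(k_{i-1})$
  such increases, and the algorithm terminates by a lexicographic
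  argument. Put
  \begin{equation*}
    g_\ell=\Psi,\qquad g_{i-1}(k)=g_i^{\Psi(k)+1}(\Psi(k)).
  \end{equation*}
  By downward induction on $i$, the search bound stays at most
  $g_i(k_i)$ while $k_0,\dots,k_i$ stay fixed: the number $k_{i+1}$
  starts at $\Phi(k_i)$, and each increase replaces it by at most
  $g_{i+1}(k_{i+1})$. If $\Psi$ and $g_i$ are bounded by $F_j$, then
  $g_{i-1}\le F_{j+1}\circ F_j\le F_{j+2}$. So $g_0\le F_{O(m)}$. The
  number of rounds and the cost of each round are elementary in
  $g_0(k_0)$.\qed
\end{proof}

\begin{cor}\label{cor:lambda}
  Let $\Lambda$ be a set of monotone predicate liftings for $T$. Suppose
  that $T$ acts computably on maps between finite sets, and that it is
  decidable whether two elements of $Tn$ belong to the same lifted
  predicates. Then $\Lambda$-bisimilarity of closed terms of
  $T$-grammars is decidable.
\end{cor}
\begin{proof}
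  Identify elements of $TX$ that belong to the same lifted predicates.
  By naturality this defines a quotient functor $T_\Lambda$, for which
  $\Lambda$ is separating and tables are computable. Passing from a
  $T$-coalgebra to the induced $T_\Lambda$-coalgebra does not change the
  $\Lambda$-bisimulations. For separating monotone $\Lambda$,
  $\Lambda$-bisimilarity is behavioural equivalence~\cite{GS13}, so
  Theorem~\ref{thm:main} applies.\qed
\end{proof}

\begin{rem}
  There is no such result for $\Lambda$-similarity. With labelled
  diamonds it is ordinary similarity, which is undecidable already for
  pushdown systems with a single control state~\cite{GH94}.

  The assumption on tables cannot be weakened either, once states carry
  labels, i.e.\ for the functor $\Nat\times T$. Indeed, an entry of a
  table becomes an instance of the equivalence problem if we replace the
  classes of the given equivalence by constants with distinct labels.
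\end{rem}

\section{A complexity dichotomy}

We now determine for which functors the Ackermannian bound is attained.

\begin{defn}
  The functor $T$ has \emph{unique couplings} if the canonical map
  $T(Y\times Z)\to TY\times TZ$ is injective for all finite non-empty
  sets $Y,Z$.
\end{defn}

\noindent Polynomial functors and their subfunctors have unique
couplings. Unordered pairs, the powerset and distribution functors,
integer weights and both neighbourhood functors do not. Clearly
$\Nat\times T$ has unique couplings iff $T$ does.

\begin{thm}\label{thm:dichotomy}
  Let $T$ be effective. Behavioural equivalence of
  $(\Nat\times T)$-grammars is in \TOWER\ if $T$ has unique couplings,
  and \ACK-complete otherwise. In particular, it is primitive recursive
  iff $T$ has unique couplings.
\end{thm}

\noindent Given Theorem~\ref{thm:main}, this follows from
Propositions~\ref{prop:tower} and~\ref{prop:hard} below.

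Suppose first that $T$ has unique couplings. The intersection of two
equivalences is the kernel of the pairing of their quotient maps. So if
some equivalence on $R_A+R_B$ equalizes $\delta_A$ and $\delta_B$, then
there is a least one, $\theta_{AB}$. For terms $E,F$ with roots $A,B$,
the level of $(E\sigma,F\sigma)$ is $0$ for all $\sigma$ if
$\theta_{AB}$ does not exist. Otherwise, by (\ref{eq:onestep}),
\begin{equation}\label{eq:horn}
  \el(E\sigma,F\sigma)=1+\min\el(U\sigma,V\sigma),
\end{equation}
where $(U,V)$ ranges over the pairs of successors that stem from
$\theta_{AB}$-related elements. These pairs do not depend on $\sigma$.
We add a nullary nonterminal to $\G$ and use it as $\bot$.

\begin{lem}\label{lem:parallel}
  With $c=|\G|+1$ and $K=(|\G|+1)^{|\G|^2}$, there is a parallel step
  from every pair of finite level greater than $K$.
\end{lem}
\begin{proof}
  The relation $\theta_{AA}$ links at most the two copies of each
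  element of $R_A$. Call $U\in R_A$, and the successors it gives rise
  to, \emph{essential} if the copies of $U$ are linked. Two maps on
  $R_A$ send $\delta_A$ to the same element iff they agree on the
  essential elements. Let $q$ be the quotient map of $\theta_{AB}$.
  Redirecting $q$ to fresh values on inessential elements changes
  neither $Tq(\delta_A)$ nor $Tq(\delta_B)$. So inessential elements form
  singleton classes. A class that contains an essential element of $R_A$
  must meet $R_B$. Otherwise, redirecting it to a fresh value would give
  a map $q'$ with
  $Tq'(\delta_A)=Tq'(\delta_B)=Tq(\delta_B)=Tq(\delta_A)$. The same
  holds with $A$ and $B$ exchanged.

  Thus, if $s\sim_dt$ with $d\ge1$, every essential successor of $s$ is
  $\sim_{d-1}$-related to a successor of $t$. Moreover, if
  $\el(s,t)=d<\infty$, then by transitivity the minimum in
  (\ref{eq:horn}) is attained by an essential successor of $s$ and an
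  essential successor of $t$.

  Call a variable \emph{live} in a term if it is reached by repeatedly
  passing to essential successors. By induction on the level, replacing
  non-live variables by $\bot$ yields an equivalent term. So the two
  moves just found can be chosen to contain only variables live in
  $A(\bar x)$ and $B(\bar x)$, respectively. A shortest way from
  $A(\bar x)$ to a live variable consists of one passage to a successor,
  followed by at most $|\G|$ shorter ways of the same kind. As there are
  at most $|\G|^2$ pairs of a nonterminal and an argument, it has length
  at most $K$. Following this way from $s$ shows that each child used is
  $\sim_{d-K}$-related to a term in $\Der_K(t)$, and symmetrically.\qed
\end{proof}

\begin{lem}\label{lem:cube}
  Let $E,F$ be terms over $x_1,\dots,x_n$, and let
  $\rho_0,\dots,\rho_n$ map these variables to such terms. For
  $S\subseteq\{0,\dots,n\}$, let $\rho_S$ be the product of the $\rho_r$
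  with $r\in S$, in increasing order. For every $\sigma$, the level of
  $(E\rho_S\sigma,F\rho_S\sigma)$ for the full set $S$ is at least the
  minimum of its levels for the proper subsets.
\end{lem}
\begin{proof}
  Induction on $n$, the case $n=0$ being trivial. Suppose that the level
  for the full set is strictly below all the others. If neither $E$ nor
  $F$ is a variable, this level is not $0$, as otherwise all the levels
  would be $0$. By (\ref{eq:horn}) we can then pass to successors,
  lowering this level by $1$ and the others by at most $1$. So we may
  assume that $(E,F)$ is an equation $(x,H)$. Let $\mu$ be its
  eliminator, and let $d$ be the level for the full set.

  By Lemma~\ref{lem:elim}, $\mu\rho_S\sigma\sim_{d+1}\rho_S\sigma$ for
  all $S\subseteq\{1,\dots,n\}$. By induction on the size of $S$, it
  follows that replacing every $\rho_r$ by $\rho_r\mu$ preserves each
  $\rho_S\sigma$, for $S\subseteq\{0,\dots,n\}$, up to $\sim_{d+1}$. So
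  the terms $x\rho_0\mu$ and $H\rho_0\mu$, with the substitutions
  $\rho_1\mu,\dots,\rho_n\mu$, form a counterexample in the $n-1$
  variables other than $x$.\qed
\end{proof}

\begin{propn}\label{prop:tower}
  If $T$ is effective and has unique couplings, then behavioural
  equivalence of $T$-grammars is in \TOWER.
\end{propn}
\begin{proof}
  Apply Section~\ref{sec:runs} to $\G$, for arbitrary $e$, with the
  steps of Lemma~\ref{lem:parallel}. One term of a checkpoint is real
  and there are no splits, so we can take $L=1$. Hence $C$, and a bound
  $M$ on the cardinality of the sets $P(V)$, are elementary in $|\G|$.

  Given a staircase, list $P(V_j)$ by a substitution $\tau_j$ on
  $x_1,\dots,x_M$, padded with $\bot$. By Lemma~\ref{lem:persist} and
  the definition of staircases, $\tau_{j+1}=\gamma_j\tau_j$ and
  $(s_j,t_j)=(E_j\tau_j,F_j\tau_j)$, where $E_j$, $F_j$ and the values
  of $\gamma_j$ have height at most $2C$. The triples
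  $(\gamma_j,E_j,F_j)$ thus form a word over an alphabet $\Sigma$ of
  elementary size.

  Put $y_0=1$ and $y_{r+1}=y_r(|\Sigma|^{y_r}+1)$. By the pigeonhole
  principle, every word of length $y_{M+1}$ has a factor $w_{M+1}$, where
  $w_0$ is a letter $(\gamma,E,F)$ and $w_{r+1}=w_rv_rw_r$ for some
  words $v_r$. Let $\sigma$ be the substitution $\tau_j$ at the start of
  this factor. Let $\rho_r$ be the product of the substitutions along
  $w_rv_r$, with the last one leftmost. The $2^{M+1}$ occurrences of
  $w_0$ in this decomposition carry the pairs
  $(E\rho_S\sigma,F\rho_S\sigma)$, and the last one belongs to the full
  set. This contradicts Lemma~\ref{lem:cube}.

  So staircases have length at most $y_{M+1}$. By
  Proposition~\ref{prop:level}, finite levels are bounded by a tower of
  exponentials of elementary height, and it suffices to compute $\sim_k$
  for one $k$ beyond this bound.\qed
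\end{proof}

\begin{propn}\label{prop:hard}
  If $T$ does not have unique couplings, then behavioural equivalence of
  $(\Nat\times T)$-grammars is \ACK-hard.
\end{propn}
\begin{proof}
  Let $a_1\ne a_2$ in $T(Y\times Z)$ have the same marginals. We use
  them to build tuples and a disjunction, and then simulate counters.

  \emph{Tuples.} Call an element of $TX$ \emph{simple} if it is the
  image of an element of $T1$ under a map $1\to X$. Suppose that $a_1$
  and $a_2$ are both simple, via points $(y_1,z_1)$ and $(y_2,z_2)$.
  They then come from the same $a_0\in T1$, so the points differ, say
  $y_1\ne y_2$. As the marginals on $Y$ agree, any two maps from $1$ to
  the same set agree on $a_0$, whence $a_1=a_2$. So non-simple elements
  exist. Choose one, $a\in Tn$, with $n\ge2$ minimal. Then $a$ does not
  come from a proper non-empty subset of $n$.

  If $f$ is injective and $Tf(a)=Tg(a)$, then every value $f(j)$ is a
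  value of $g$. To see this, take a retraction $r$ of $f$ that sends
  only $f(j)$ to $j$; then $a=T(rg)(a)$, so $rg$ cannot miss $j$. Write
  $a(u_1,\dots,u_n)$ for the image of $a$ under $j\mapsto u_j$. Introduce
  constants $O,c_2,\dots,c_n$, each with a label used nowhere else, and
  the rules
  \begin{equation*}
    I_j(x)\to(j,a(x,c_2,\dots,c_n))\quad(j=1,2),\qquad
    \Pi(x,y)\to(3,a(I_1x,I_2y,c_3,\dots,c_n)).
  \end{equation*}
  By the property just shown, $I_1$, $I_2$ and $\Pi$ are injective up to
  equivalence on closed terms other than the $c_j$. So the terms
  $I_1^kO$ are pairwise inequivalent. Nesting $\Pi$ and ending with $O$,
  we obtain tuples of any given length that are equivalent iff their
  components are.

  \emph{Disjunction.} For $y\in Y$, let $C_y(u,v)$ be the $Y$-indexed
  tuple with $v$ at position $y$ and $u$ elsewhere, and likewise for
  $z\in Z$. For $j=1,2$, the rule of $D_j(u,v,u',v')$ consists of the
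  label $4$ and the image of $a_j$ under
  \begin{equation*}
    (y,z)\mapsto\Pi(C_y(u,v),C_z(u',v')).
  \end{equation*}
  If $u\sim_kv$ or $u'\sim_kv'$, this map factors modulo $\sim_k$
  through a projection, and so
  $D_1(u,v,u',v')\sim_{k+1}D_2(u,v,u',v')$. If neither $u,v$ nor $u',v'$
  are equivalent, the map is injective up to equivalence, and the two
  terms are inequivalent.

  \emph{Counters.} Consider machines with a finite control and counters
  that can be incremented, decremented when positive, and reset to zero.
  Reachability of a target control state in such machines is
  \ACK-hard~\cite{Sch10,Jan14}. For each control state $p$, take
  nonterminals $A_p,B_p$ with two arguments $x_i,y_i$ for each counter
  $i$. The value $v$ is represented by $(I_1^{k+v}O,I_1^kO)$ for any
  $k$. A transition from $p$ to $q$ acting on counter $i$ yields a pair
  of terms:
  \begin{itemize}
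  \item for an increment, $(A_q,B_q)$ with $x_i$ replaced by $I_1x_i$;
  \item for a reset, $(A_q,B_q)$ with $x_i$ and $y_i$ replaced by $O$;
  \item for a decrement, $(D_1(x_i,y_i,A',B'),D_2(x_i,y_i,A',B'))$,
    where $A',B'$ are $A_q,B_q$ with $y_i$ replaced by $I_1y_i$.
  \end{itemize}
  Let $A_p$ have the rule of $I_1$ applied to the tuple of the first
  components of these pairs, over all transitions from $p$. Define $B_p$
  likewise with the second components. For the target state, give $A_p$
  and $B_p$ two different new labels instead.

  If a configuration can reach the target, then the terms with roots
  $A_p$ and $B_p$ that represent it are inequivalent, by induction on
  the length of the computation. If it cannot, they are
  $\sim_k$-related for all $k$, by induction on $k$. Here an enabled
  transition is handled by the inductive hypothesis, and a disabled
  decrement by the equality of $x_i$ and $y_i$. For fixed $T$, the
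  grammar has polynomial size.\qed
\end{proof}

\section{Conclusions}

We have shown that behavioural equivalence of pushdown systems is
decidable for all coalgebraic system types, under the sole assumption
that single transitions can be compared effectively. Preservation of
weak pullbacks and the existence of monotone modalities, which govern
whether a functor has a good notion of bisimulation, play no role in
decidability. They do not mark the boundary of primitive recursiveness
either: for labelled systems, that boundary is given by uniqueness of
couplings. We have not tried to optimize the \TOWER\ bound on the easier
side of the dichotomy. We leave open whether it is decidable, for all
functors, if a pushdown system is behaviourally equivalent to a finite
one.

\end{document}
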